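\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\Pos}{\mathrm{pos}}
\newcommand{\Neg}{\mathrm{neg}}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Mahonian Sign Rules for $01$-Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far northeast and southeast chains can be mixed without changing
their joint distribution over $01$-fillings with at most one $1$ per row. A sign
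rule selects some of the rectangles of a shape and interchanges the two kinds of
chains on them. It is Mahonian if the distribution is unchanged for all row and
column sums. The mixed statistics of Chen, Wang, Yan and Zhao come from rules that
depend on one side of the rectangle, and the charged polyominoes of Wang and Yan
from rules that depend on two. We characterize all Mahonian rules that depend on
at most three sides, on every moon polyomino and, more generally, on every
intersection-free shape. Such a rule is Mahonian if and only if it has the right
distribution on fillings with three $1$'s, and this amounts to two explicit
conditions. For rules that depend on all four sides, we show that no bounded
number of $1$'s suffices, and that recognizing Mahonian rules is not in the
polynomial hierarchy unless the hierarchy collapses.
\end{abstract}

\section{Introduction}

Crossings and nestings of two edges are symmetrically distributed over matchings
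and over set partitions; see de Sainte-Catherine \cite{SC} and Kasraoui and Zeng
\cite{KZ}. When these objects are encoded as fillings of diagrams, the two
patterns become northeast and southeast chains. Kasraoui \cite{Kas} showed that,
over the fillings of a moon polyomino with at most one $1$ per row and prescribed
row and column sums, the generating function for the two kinds of chains is a
product of $p,q$-Gaussian coefficients.

Chen, Wang, Yan and Zhao \cite{CWYZ} discovered that the product survives if one
interchanges the two kinds of chains whenever the top cell lies in a prescribed
set of rows. The same is true for the bottom cell, and for the left or right cell
and a prescribed set of columns. Their theorem was carried further by Wang and Yan
\cite{WY}, whose work is the closest to ours. They give each cell a charge $\pm1$
and let a fixed corner of the rectangle spanned by a chain decide whether the
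chain is positive or negative. They obtain the same distribution for all charges
on top aligned and left aligned polyominoes, and for a restricted form of the
statistic on general moon polyominoes. In another direction, Phillipson, Yan and
Yeh \cite{PYY} extended the symmetry of northeast and southeast chains to layer
polyominoes, whose columns need not be convex. For words, related classification
problems were solved by Foata and Zeilberger \cite{FZ} and Kasraoui \cite{Kas2}.

These results lead to the question of exactly which ways of mixing the chains
preserve Kasraoui's product. We allow the interchange to be made on an arbitrary
set of rectangles. Our first theorem gives a necessary and sufficient condition
whenever the decision ignores at least one of the four sides of the rectangle. It
needs no convexity. It contains the equidistribution theorems of \cite{CWYZ}, and
it determines, for every moon polyomino, all the charges that preserve the
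product. The condition involves only three rows and three columns at a time, and
one might hope for a criterion of this kind for arbitrary sets of rectangles. Our
second theorem disproves this: already on a square, the deviation from Kasraoui's
product can be made to compute a permanent.

Section 2 gives the definitions and states the two theorems. Section 3 applies the
first one to charges and to other special rules. Its proof occupies Section 4, and
the second theorem is proved in Section 5.

\section{Notation and the Main Results}

A \emph{board} is a set of cells $\M\subseteq[n]\times[m]$, with rows numbered
from top to bottom and columns from left to right. Rows and columns without cells
are discarded. Put $I_i=\{a:(i,a)\in\M\}$. All our boards are
\emph{intersection-free}: the sets $I_i$ are totally ordered by inclusion.
Equivalently, the columns are. Such a board is a \emph{layer polyomino} if its
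rows are intervals, and a \emph{moon polyomino} if its rows and its columns are.

For $\e\in\{0,1\}^n$ and $\s\in\mathbb N^m$ with $\sum e_i=\sum s_a$, let
$\F(\M,\e,\s)$ be the set of $01$-fillings of $\M$ with row sums $\e$ and column
sums $\s$. A \emph{block} is a subset of $\M$ of the form $R\times C$, where $R$
and $C$ need not be intervals. A \emph{rectangle} is a $2\times2$ block. A
\emph{chain} of a filling is a pair of $1$-cells forming a diagonal of a
rectangle. It is a southeast (SE) chain if its upper cell is on the left, and a
northeast (NE) chain otherwise. We write $\SE(M)$ and $\NE(M)$ for their numbers.
On moon polyominoes these are the usual statistics.

Let $[r]=p^{r-1}+p^{r-2}q+\dots+q^{r-1}$ when used as a factor, let
$[r]!=[1][2]\cdots[r]$, and let $\genfrac[]{0pt}{}{h}{s}=[h]!/([s]!\,[h-s]!)$,
taken to be $0$ unless $0\le s\le h$. List the columns as $a_1,\dots,a_m$ by weakly
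increasing length, and set
\[
K_\M(\e,\s)=\prod_{j=1}^m\genfrac[]{0pt}{}{h_j}{s_{a_j}},\qquad
h_j=\sum_{i:\,a_j\in I_i}e_i-(s_{a_1}+\dots+s_{a_{j-1}}).
\]
The product does not depend on how ties are broken, and it is symmetric in $p$
and $q$.

\begin{thm}[Kasraoui \cite{Kas}]\label{kas}
If $\M$ is a moon polyomino, then
$\sum_{M\in\F(\M,\e,\s)}p^{\SE(M)}q^{\NE(M)}=K_\M(\e,\s)$.
\end{thm}

A \emph{sign rule} $\sigma$ gives each rectangle of $\M$ a sign $\pm1$. Borrowing
the terms of \cite{WY}, we call a chain \emph{positive} if it is an SE chain in a
rectangle of sign $+1$ or an NE chain in a rectangle of sign $-1$, and
\emph{negative} otherwise. Put
\[
F_\sigma(\e,\s)=\sum_{M\in\F(\M,\e,\s)}p^{\Pos(M)}q^{\Neg(M)},
\]
where $\Pos$ and $\Neg$ count positive and negative chains. The rule is
\emph{Mahonian} if
\begin{equation}\label{mah}
F_\sigma(\e,\s)=K_\M(\e,\s)
\end{equation}
for all $\e$ and $\s$. For instance, if the sign is $-1$ exactly when the top row
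lies in $S$, then $(\Pos,\Neg)$ is the pair $(\alpha(S;M),\alpha(\bar S;M))$ of
\cite{CWYZ}. The main theorems of that paper say that a rule on a moon polyomino
is Mahonian if it depends on only one side of the rectangle.

For $i<j$ and $a<b$, let $\sigma(i,j;a,b)$ be the sign of the rectangle
$\{i,j\}\times\{a,b\}$. We extend this function antisymmetrically in $(i,j)$ and in
$(a,b)$, and let it be $0$ when $\{i,j\}\times\{a,b\}$ is not a rectangle of $\M$.
Thus two $1$-cells $(i,a)$ and $(j,b)$ form a positive chain, a negative chain or
no chain according as $\sigma(i,j;a,b)$ is $1$, $-1$ or $0$.

A \emph{tournament} on a set is an antisymmetric function $\tau$ with
$\tau(a,b)=\pm1$ for $a\neq b$. Linear orders are identified with transitive
tournaments, where $\tau(a,b)=1$ means that $a$ precedes $b$. A \emph{notch}
$(r;x,y\mid a;b,c)$ consists of three rows and three columns such that $(r,a)$ is
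the only one of their nine intersections that is not in $\M$. No relative order of
the rows or of the columns is assumed.

A rule \emph{ignores the top row} if rectangles with the same bottom row and the
same columns have the same sign. Ignoring one of the other three sides is defined
likewise. By reflection, it is enough to consider the top row and the left column.

\begin{thm}\label{main}
Let $\M$ be an intersection-free board, and let $\sigma$ be a sign rule that
ignores the top row (resp.\ the left column). The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The rule $\sigma$ is Mahonian.
\item[\rm(b)] Equation \eqref{mah} holds whenever $\sum e_i=3$.
\item[\rm(c)] The following two conditions hold.
\begin{enumerate}
\item[\rm(T)] In every $3\times3$ block with rows $i<j<y$, the tournament
$\sigma(j,y;\cdot,\cdot)$ on the three columns is transitive (resp.\ in every
block with three rows and two columns $a,b$, the tournament
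$\sigma(\cdot,\cdot;a,b)$ on the three rows is transitive).
\item[\rm(N)] In every notch $(r;x,y\mid a;b,c)$,
\[
\sigma(x,y;a,b)=\sigma(x,y;a,c)\quad\text{or}\quad
\sigma(r,x;b,c)=\sigma(r,y;b,c).
\]
\end{enumerate}
\end{enumerate}
\end{thm}

The number three is optimal, since every rule satisfies \eqref{mah} when
$\sum e_i\le2$. Transposing the board gives the corresponding theorem for fillings
with at most one $1$ per column. Our second result shows that the hypothesis on
$\sigma$ cannot be removed. Write $\one=(1,\dots,1)$.

\begin{thm}\label{perm}
From a $k\times k$ matrix $A$ with entries in $\{0,1,-1\}$ one can construct, in
polynomial time, a sign rule $\sigma$ on the $4k\times4k$ square $\M$ such that
\[
F_\sigma(\e,\s)-K_\M(\e,\s)=
\begin{cases}
\per(A)\,p^uq^v(p-q)^{4k},&\text{if }\e=\s=\one,\\
0,&\text{otherwise},
\end{cases}
\]
where $u$ and $v$ depend only on $k$.
\end{thm}

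\begin{cor}\label{hard}
{\rm(i)} For every $N$ there is a sign rule on a square that satisfies \eqref{mah}
whenever $\sum e_i\le N$ but is not Mahonian.

{\rm(ii)} Deciding from its table of signs whether a rule on a square is Mahonian
is not in the polynomial hierarchy, unless the hierarchy collapses.
\end{cor}

So Mahonian rules that depend on three sides can be recognized in polynomial time.
For four sides, unless the hierarchy collapses, neither being Mahonian nor failing
to be Mahonian has certificates that can be checked in polynomial time.

\section{Sign Rules of Special Forms}

We begin with charges. A \emph{charge} is a function $\kappa\colon\M\to\{\pm1\}$.
Its rule gives each rectangle the charge of its lower right corner.

\begin{cor}\label{charge}
Let $\M$ be a moon polyomino.
\begin{enumerate}
\item[\rm(i)] The rule of $\kappa$ is Mahonian if and only if there is no notch
$(r;x,y\mid a;b,c)$ with $r<x<y$, $a<b<c$ and
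$\kappa(x,c)=\kappa(y,b)=-\kappa(y,c)$.
\item[\rm(ii)] Suppose that the first row and the first column each have at least
two cells. Then all charges give Mahonian rules if and only if $(1,1)\in\M$.
\end{enumerate}
\end{cor}

\begin{proof}
The rule ignores the top row. Condition (T) holds because the rightmost of three
columns either precedes both of the others or follows both. Consider a notch with
$x<y$ and $b<c$. By convexity, $r$ is not between $x$ and $y$, and $a$ is not
between $b$ and $c$. The first equality in (N) holds if $a>c$, and the second holds
if $r>y$. In the remaining case, (N) says that $\kappa(y,b)=\kappa(y,c)$ or
$\kappa(x,c)=\kappa(y,c)$. This proves (i).

Hence all charges give Mahonian rules exactly when no notch has $r<x<y$ and
$a<b<c$. If $(1,1)\notin\M$, there is such a notch with $r=a=1$. Suppose that
$(1,1)\in\M$ and that such a notch exists. Convexity gives $1\notin I_r$, so
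$I_r\subset I_1$. Then $I_1$ contains $1$ and $b$, and hence $a$. So column $a$
meets rows $1$ and $x$, and hence row $r$, a contradiction.
\end{proof}

The condition $(1,1)\in\M$ holds for top aligned and left aligned polyominoes, but
also for others, such as the one whose rows are the intervals $[1,3]$, $[1,4]$,
$[1,4]$, $[2,3]$. On any moon polyomino, a charge that is constant along rows or
along columns satisfies (i). Together with reflections, this recovers the four
mixed statistics of \cite{CWYZ}.

Next we consider two opposite sides. Let $\tau$ be a tournament on the columns of
a moon polyomino, and let $\sigma(i,j;a,b)=\tau(a,b)$ on rectangles with $i<j$. The
second equality in (N) follows from the convexity of column $a$. So the rule is
Mahonian exactly when $\tau$ is transitive on every three columns that share three
rows. Similarly, let $\tau$ be a tournament on the rows of a layer polyomino, and
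let $\sigma(i,j;a,b)=\tau(i,j)$ on rectangles with $a<b$. This rule is Mahonian
exactly when $\tau$ is transitive on every three rows that share two columns.

Finally, the full board $[n]\times[m]$ has no notches, and its fillings with
$\e=\one$ are words. Given arbitrary tournaments $\tau_2,\dots,\tau_n$ on $[m]$,
the rule $\sigma(i,j;a,b)=\tau_j(a,b)$, $i<j$, has
\[
\Neg(w_1\cdots w_n)=\#\{i<j:\tau_j(w_i,w_j)=-1\}.
\]
It is Mahonian exactly when $\tau_3,\dots,\tau_n$ are linear orders.

\section{Proof of Theorem \ref{main}}

Clearly (a) implies (b). In Subsection 4.1 we show that (b) implies (c).
Subsection 4.2 gives a way to alter a rule without altering its distribution. We
use it in Subsection 4.3 to prove that (c) implies (a) for rules that ignore the
top row, and we deduce the other case in Subsection 4.4.

\subsection{Necessity of the two conditions}

Suppose that $\sigma$ ignores the top row and that (T) fails in a $3\times3$ block.
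In each filling with one $1$ in each row and column of the block, the lowest $1$
lies in one positive and one negative chain. So $F_\sigma$ has no term $p^3$,
whereas $K_\M=[3]!$. If instead the tournament on the rows of a $3\times2$ block is
cyclic, give its columns the sums $1$ and $2$. Then $F_\sigma=3pq\neq[3]$.

Suppose that (N) fails. Put
\[
u=\sigma(x,y;a,b)=-\sigma(x,y;a,c),\qquad v=\sigma(r,x;b,c)=-\sigma(r,y;b,c).
\]
Four fillings have one $1$ in each row and column of the notch. In them the rows
$(r,x,y)$ use the columns $(b,a,c)$, $(b,c,a)$, $(c,a,b)$, $(c,b,a)$. Each has two
chains, and the values of $\Pos-\Neg$ are $-u-v$, $u+v$, $u+v$, $-u-v$. Hence
$F_\sigma$ is $4pq$ or $2p^2+2q^2$, whereas $K_\M=(p+q)^2$.

\subsection{An exchange lemma}

Write $\sigma\sim\sigma'$ if $F_\sigma(\e,\s)=F_{\sigma'}(\e,\s)$ for all $\e,\s$.
For linear orders $\rho$ of the rows and $\pi$ of the columns, the \emph{product
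rule} $\rho\otimes\pi$ has the values $\rho(i,j)\pi(a,b)$ on rectangles. A product
rule on a block is Mahonian for that block: reorder the rows and columns and apply
Theorem \ref{kas}.

Given a rule $\sigma$ and a block $R\times C$, call a cell
$(y,a)\in\M\setminus(R\times C)$ \emph{harmless} if the function
\begin{equation}\label{fn}
(i,d)\longmapsto\sigma(i,y;d,a),\qquad i\in R\setminus\{y\},\ d\in C,
\end{equation}
depends only on $i$ or only on $d$. Note that if $|R|=2$, all outside cells in the
rows of $R$ are harmless.

\begin{lem}\label{ex}
Suppose that $\sigma$ and $\sigma'$ restrict to product rules on a block and agree
on all rectangles not contained in it. If every cell outside the block is harmless,
then $\sigma\sim\sigma'$.
\end{lem}

\begin{proof}
Fix the $1$-cells outside the block. The remaining $1$-cells range over all
fillings of the block with certain row and column sums. If $(y,a)$ is an outside
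$1$-cell, then row $y$ has no $1$ in the block. As $(y,a)$ is harmless, the numbers
of positive and negative chains joining it to the block are determined by those
sums. So the chains not inside the block contribute a constant monomial, which is
the same for both rules. The chains inside the block have the same generating
function for both rules.
\end{proof}

In particular, the sign of a single rectangle may be reversed whenever all cells
outside its two rows are harmless.

\subsection{Rules that ignore the top row}

Assume (T) and (N). On rectangles with $i<y$ we can write
$\sigma(i,y;a,b)=\tau_y(a,b)$, where $\tau_y$ is a tournament on the columns of
$I_y$ that meet an earlier row. By (T), $\tau_y$ is a linear order on the set $J_y$
of columns of $I_y$ that meet at least two earlier rows.

We say that $a$ \emph{separates} $b,c$ in a tournament $\theta$ if $a,b,c$ are
distinct elements of its domain and $\theta(a,b)\neq\theta(a,c)$. It separates a
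set if it separates two elements of that set. If $r<y$ and the domain of $\tau_y$
contains a column outside $I_r$, then it contains all of $I_r$, because the rows
are nested. Condition (N) has the following consequence.
\begin{itemize}
\item[(N$'$)] If $r,x<y$ and $a\in I_x\setminus I_r$ separates $b,c\in I_r$ in
$\tau_y$, then $\sigma(r,x;b,c)=\tau_y(b,c)$.
\end{itemize}

Let $\lambda$ order the rows by increasing length, with lower rows first in case of
a tie. Thus a row $r<z$ precedes $z$ in $\lambda$ exactly when
$I_r\subsetneq I_z$. For a linear order $\pi$ of $[m]$, let $\sigma_{k,\pi}$ be the
rule that agrees with $\lambda\otimes\pi$ on the rectangles within the first $k$
rows and with $\sigma$ on all others. Call $\pi$ \emph{$k$-admissible} if it has the
following property.
\begin{itemize}
\item[(A)] If $r,x\le k$ and $a\in I_x\setminus I_r$ separates $b,c\in I_r$ in one
of $\pi,\tau_{k+1},\dots,\tau_n$, then $\sigma(r,x;b,c)=\pi(b,c)$.
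\end{itemize}

\begin{prop}\label{step}
If $2\le z\le n$ and $\pi$ is $z$-admissible, then there is a $(z-1)$-admissible
order $\pi'$ such that $\sigma_{z,\pi}\sim\sigma_{z-1,\pi'}$.
\end{prop}

The proposition implies that $\sigma$ is Mahonian. Indeed, let $\pi$ order the
columns by decreasing length. Every $I_r$ is an initial segment of $\pi$, so $\pi$
is $n$-admissible. The rule $\sigma_{n,\pi}=\lambda\otimes\pi$ is Mahonian by
Theorem \ref{kas}, because reordering the rows by $\lambda$ and the columns by
$\pi$ turns $\M$ into a Ferrers diagram and $(\Pos,\Neg)$ into $(\SE,\NE)$. After
$n-1$ applications of the proposition we reach a rule $\sigma_{1,\pi''}$, which is
$\sigma$.

We prove the proposition in four lemmas. Fix $z$ and $\pi$, and write $\tau=\tau_z$,
$J=J_z$ and $U=I_1\cup\dots\cup I_z$. If $J$ is not empty, it is the intersection of
$I_z$ with the second longest earlier row, so $J=I_r$ for some $r\le z$. We use the
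following terms.
\begin{itemize}
\item A column is \emph{outer} if it lies in $U\setminus I_z$.
\item A column \emph{splits} a pair or a set if it separates it in one of
$\pi,\tau_{z+1},\dots,\tau_n$.
\item A pair $b,c$ is \emph{frozen} if, for some $r\le z$, it lies in $I_r$ and is
split by a column of $U\setminus I_r$.
\item A row $r<z$ is \emph{cut} if some column of $I_z\setminus I_r$ splits $I_r$ or
separates it in $\tau$.
\end{itemize}
Taking $x=z$ and $r=z$ in (A), we obtain respectively
\begin{align}
\pi(b,c)&=\tau(b,c)&&\text{if $r<z$ and a column of $I_z\setminus I_r$ splits
$b,c\in I_r$},\label{low}\\
\pi(b,c)&=-\tau(b,c)&&\text{if an outer column splits $b,c\in I_z$}.\label{high}
\end{align}

Let $I$ be the largest of the sets $I_r$ with $r$ cut, or $\emptyset$ if no row is
cut. Then $I\subsetneq I_z$. Let $H$ be the smallest interval of the linear order
$(J,\tau)$ that contains $I\cap J$, and let
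\[
B=\{r<z:I_r\supsetneq I\}.
\]
No row of $B$ is cut. Let $\omega$ be the tournament on $J$ that equals $\tau$ on
pairs inside $H$ and $-\tau$ on all other pairs. It is a linear order in which $H$
is an interval. The first lemma shows that $\omega$ reconciles the opposite
requirements \eqref{low} and \eqref{high}.

\begin{lem}\label{hull}
{\rm(i)} If $r\in B$, then $H\subseteq I_r$.
{\rm(ii)} No outer column splits $H$.
{\rm(iii)} The orders $\omega$ and $\pi$ agree on every frozen pair in $J$.
\end{lem}

\begin{proof}
(i) As $r$ is not cut, $I_r\cap J$ is an interval of $(J,\tau)$. It contains
$I\cap J$.

(ii) Suppose that an outer column $a$ splits $H$, and choose $x<z$ with $a\in I_x$.
Then $I_x\supsetneq I_z$. By \eqref{high}, $H$ is the disjoint union of nonempty
sets $H_1,H_2$ such that every pair meeting both is split by $a$ and has
$\pi=-\tau$.

Since $H\neq\emptyset$, we have $I=I_r$ for a cut row $r$. Rows $r$ and $x$ both
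contain $I$, so $I\subseteq J$ and hence $I\subseteq H$. A column that witnesses
that $r$ is cut lies in $I_x\setminus I_r$ and divides $I$ into two nonempty
classes. For $b,c$ in different classes we have
\[
\sigma(r,x;b,c)=\tau(b,c),
\]
by (N$'$) if the separation is in $\tau$, and by (A) and \eqref{low} otherwise.

Suppose that $I$ meets both $H_1$ and $H_2$. For any two partitions of a set into
two nonempty classes, some pair is divided by both. For such a pair $b,c\in I$,
property (A) applied to $a$ gives $\sigma(r,x;b,c)=\pi(b,c)=-\tau(b,c)$, a
contradiction. So we may assume that $I\subseteq H_1$. Take $d\in H_2$. By the
definition of $H$, there are $b,c\in I$ such that $b,d,c$ occur in this order in
$\tau$. They occur in the order $c,d,b$ in $\pi$. Hence $d\in I_z\setminus I_r$
splits $b,c$ while $\pi(b,c)=-\tau(b,c)$, contrary to \eqref{low}.

(iii) Let $a\in U\setminus I_r$ split $b,c\in I_r\cap J$. If $a\in I_z$, then $r$ is
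cut, so $b,c\in H$ and \eqref{low} applies. If $a$ is outer, then $b,c$ are not both
in $H$ by (ii), and \eqref{high} applies.
\end{proof}

Let $\pi'$ be obtained from $\pi$ by rearranging the elements of $J$ into the order
$\omega$, within the positions that they occupy. Let $d\in U\setminus J$. Every pair
in $J$ that $d$ separates in $\pi$ is frozen. By Lemma \ref{hull}(iii), the elements
of $J$ that precede $d$ in $\pi$ therefore form an initial segment of $\omega$, and
so the same elements precede $d$ in $\pi'$. We conclude that
\begin{equation}\label{P}
\text{on $U$, the orders $\pi$ and $\pi'$ differ only on unfrozen pairs inside $J$.}
\end{equation}

\begin{lem}\label{adm}
The order $\pi'$ is $(z-1)$-admissible.
\end{lem}

\begin{proof}
Let $r,x<z$, and let $a\in I_x\setminus I_r$ separate $b,c\in I_r$ in one of
$\pi',\tau_z,\dots,\tau_n$. We claim that $a$ splits $b,c$ or separates them in
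$\tau$. Only a separation in $\pi'$ needs attention. If $a\notin J$, it is a
separation in $\pi$ by \eqref{P}. If $a\in J$, then $I_r\subset J$. For $a\notin H$
we have $\omega(a,\cdot)=-\tau(a,\cdot)$ on $I_r$. For $a\in H$, Lemma \ref{hull}(i)
gives $r\notin B$, so $I_r\subseteq I\cap J\subseteq H$ and
$\omega(a,\cdot)=\tau(a,\cdot)$ on $I_r$. This proves the claim.

If $a$ splits $b,c$, the pair is frozen, and $\sigma(r,x;b,c)=\pi(b,c)=\pi'(b,c)$ by
(A) and \eqref{P}. If $a$ separates $b,c$ in $\tau$, then $r$ is cut and
$b,c\in I_r\cap I_x\cap I_z\subseteq I\cap J\subseteq H$. Now (N$'$) gives
$\sigma(r,x;b,c)=\tau(b,c)=\pi'(b,c)$.
\end{proof}

In the next two proofs, $\sigma^*$ denotes the current rule in a sequence of
exchanges, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false. For cells
$(i,d)$ and $(y,a)$ of $\M$ with $i\le z<y$ we always have
\begin{equation}\label{later}
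\sigma^*(i,y;d,a)=\tau_y(d,a)\,\chi(a\in I_i)\,\chi(d\in I_y).
\end{equation}

\begin{lem}\label{sort}
We have $\sigma_{z,\pi}\sim\sigma_{z,\pi'}$.
\end{lem}

\begin{proof}
Only the restrictions of the orders to $U$ matter. By \eqref{P}, we can pass from
one restriction to the other by transposing adjacent unfrozen pairs. Transposing
$b,c$ replaces one product rule by another on the block $R\times\{b,c\}$, where
$R=\{i\le z:b,c\in I_i\}$, and changes nothing else. By Lemma \ref{ex}, it remains to
show that each outside cell $(y,a)$ is harmless. The function \eqref{fn} is given by
\eqref{later} if $y>z$. If $y\le z$, it is
$\lambda(i,y)\theta(d,a)\chi(a\in I_i)\chi(d\in I_y)$, where $\theta$ is the current
order.

If $I_y$ does not contain both $b$ and $c$, then $I_y\subsetneq I_i$ for all $i\in R$,
and the function depends only on $d$. Now let $b,c\in I_y$. If $y\le z$, then
$a\notin\{b,c\}$, and the function depends only on $i$ because $b,c$ are adjacent in
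$\theta$. If $y>z$, it can depend on both variables only if $a$ meets some but not
all rows of $R$ and separates $b,c$ in $\tau_y$. But then $b,c$ would be frozen.
\end{proof}

\begin{lem}\label{absorb}
We have $\sigma_{z-1,\pi'}\sim\sigma_{z,\pi'}$.
\end{lem}

\begin{proof}
The two rules differ only on rectangles with bottom row $z$. We transform the first
into the second in two steps.

\medskip\noindent\emph{Step 1.}
By Lemma \ref{hull}(i), $(B\cup\{z\})\times H$ is a block. Since $\pi'=\tau$ on $H$,
the rule $\sigma_{z-1,\pi'}$ is a product rule on this block, whose row order lists
$B$ according to $\lambda$ and then $z$. We move $z$ to the beginning of this row
order. Nothing changes if $B$ or $H$ is empty. Otherwise $I\subseteq J$, so
$I\subseteq H$, and we check that each outside cell $(y,a)$ is harmless.

Let $y<z$ and $y\notin B$. Then $I_y\subseteq I\subseteq H$, and row $y$ is shorter
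than every row of the block. The function \eqref{fn} is $-\tau(d,a)\chi(d\in I_y)$,
which depends only on $d$.

Let $y>z$. If $a$ meets all or none of the rows of the block, then \eqref{later}
depends only on $d$. Otherwise $H\subseteq I_y$, and $a$ is outer or lies in
$I_z\setminus I_r$ for some $r\in B$. In either case $a$ does not split $H$, by Lemma
\ref{hull}(ii) or because $r$ is not cut. So \eqref{later} depends only on $i$.

Let $y\in B\cup\{z\}$, so that $a\notin H$. If the block has two rows, the cell is
harmless. Assume that $|B|\ge2$. It suffices to show that $a$ separates $H$ neither
in $\pi'$ nor in $\tau$, for then \eqref{fn} depends only on $i$. For $a\in J$ this
holds because $H$ is an interval of $J$ in both orders. An outer column is not in
the domain of $\tau$, and for $\pi'$ we use Lemma \ref{hull}(ii) and \eqref{P}.
Finally, if $a\in I_z\setminus J$, then $J=I_r$ for the second longest earlier row
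$r$. This row is in $B$, so it is not cut. Hence $a$ does not separate $J$ in $\tau$
or $\pi$, nor in $\pi'$ by \eqref{P}.

Thus Lemma \ref{ex} applies. By the definition of $\omega$, the resulting rule
satisfies
\begin{equation}\label{after}
\sigma^*(r,z;b,c)=
\begin{cases}-\pi'(b,c),&r\in B,\\ \phantom{-}\pi'(b,c),&r\notin B,\end{cases}
\qquad\text{for $r<z$ and $b,c\in I_r\cap J$.}
\end{equation}

\noindent\emph{Step 2.}
Take the rows $r<z$ in the order $\lambda$. For each of them, reverse one at a time
the signs of the rectangles $\{r,z\}\times\{b,c\}$ on which $\sigma^*$ differs from
$\lambda\otimes\pi'$. This process ends with $\sigma_{z,\pi'}$. A rectangle to be
reversed is of one of two types.
\begin{description}
\item[Type 1.] Both $b$ and $c$ lie in $J$. Then \eqref{after} forces $r\in B$ and
$I_r\subsetneq I_z$.
\item[Type 2.] One of $b,c$ lies outside $J$. Then every other row above $z$ is
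strictly shorter than both $r$ and $z$, and Step 1 did not alter the rectangle.
\end{description}
We show that each cell $(y,a)$ with $y\neq r,z$ is harmless at the time of the
reversal. If $a\notin I_r\cup I_z$, the function \eqref{fn} vanishes.

Suppose that $a\in I_r\cap I_z$. We claim that
$\sigma^*(y,r;a,d)=\sigma^*(y,z;a,d)$ for $d\in\{b,c\}$, so that \eqref{fn} depends
only on $d$. This is clear if $y>z$, if $d\notin I_y$, or if $d=a$. Otherwise
$a,d\in J$, and the left side is $\lambda(y,r)\pi'(a,d)$. If $y$ precedes $r$ in
$\lambda$, then row $y$ has already been treated and, for either type,
$I_y\subsetneq I_z$. So the right side is $\pi'(a,d)$. If $y$ follows $r$, then the
rectangle has Type 1, so $y\in B$, and the right side is $-\pi'(a,d)$ by
\eqref{after}. This proves the claim.

Suppose that $a$ lies in exactly one of $I_r$ and $I_z$. Then $b,c\in I_y$, and
\eqref{fn} vanishes on the shorter of the rows $r,z$. We show that it is constant on
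the longer one.

For Type 1 we have $a\in I_z\setminus I_r$, so $a\notin H$. If $y<z$, then row $y$ is
longer than row $r$ and has not yet been treated. Hence the values on row $z$ are
$-\tau(d,a)$ if $y<z$, and $\tau_y(d,a)$ if $y>z$. They agree for $d=b$ and $d=c$
because $r$ is not cut.

For Type 2 we must have $y>z$. If $a$ separated $b,c$ in $\tau_y$, the pair would be
frozen, and (A) and \eqref{P} would give $\sigma(r,z;b,c)=\lambda(r,z)\pi'(b,c)$.
The rectangle would then not need to be reversed.

So Lemma \ref{ex} applies to every reversal.
\end{proof}

Lemmas \ref{adm}, \ref{sort} and \ref{absorb} prove Proposition \ref{step}, and with
it Theorem \ref{main} for rules that ignore the top row.

\subsection{Rules that ignore the left column}

Assume (T) and (N). On rectangles with $a<b$ we now have
$\sigma(i,j;a,b)=\tau_b(i,j)$. By (T), $\tau_b$ is a linear order on the rows that
column $b$ shares with the longest column to its left. Extend it to a linear order
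of all rows meeting column $b$.

We use the familiar standardization of words. Fix $\e$ and $\s$. We may assume that
$\F(\M,\e,\s)$ is not empty, since otherwise both sides of \eqref{mah} vanish, by
Theorem \ref{kas} for the Ferrers rearrangement of $\M$. Form $\widehat\M$ by
replacing each column $b$ with $s_b$ adjacent copies. On its rectangles put
$\widehat\sigma(i,j;a',b')=\tau_b(i,j)$ when $a'<b'$ and $b'$ is a copy of $b$.

A filling in $\F(\widehat\M,\e,\one)$ arises from a unique filling in $\F(\M,\e,\s)$
by distributing the $1$'s of each column $b$ among its copies. Chains between copies
of different columns keep their signs. The chains among the copies of $b$ follow a
product rule and contribute $[s_b]!$. Together with the definition of $K$, this gives
\begin{equation}\label{std}
F_{\widehat\sigma}(\e,\one)=F_\sigma(\e,\s)\prod_b[s_b]!,\qquad
K_{\widehat\M}(\e,\one)=K_\M(\e,\s)\prod_b[s_b]!.
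\end{equation}

The rule $\widehat\sigma$ satisfies (N). Indeed, in a notch $(r;x,y\mid a';b',c')$,
the column $a'$ has a different original from $b'$ and from $c'$. If $b'$ and $c'$
have the same original, the first equality in (N) holds. Otherwise (N) is inherited
from $\sigma$.

Condition (N) is invariant under transposition. The transpose of $\widehat\sigma$
ignores the top row, and it satisfies (T) because every $\tau_b$ is linear. It is
therefore Mahonian by Subsection 4.3. Our fillings of $\widehat\M$ have at most one
$1$ in each row and each column, and transposition preserves the signs of chains. So
$F_{\widehat\sigma}(\e,\one)$ is Kasraoui's product for the transposed board. That
product equals $K_{\widehat\M}(\e,\one)$, by Theorem \ref{kas} applied to the Ferrers
rearrangement of $\widehat\M$ and to its transpose. Now \eqref{std} gives
\eqref{mah}, and Theorem \ref{main} is proved. \qed

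\section{Arbitrary Sign Rules}

To prove Theorem \ref{perm}, we arrange $4k$ modifications of the constant rule in a
cycle, in such a way that Lemma \ref{ex} can undo each one when its predecessor is
absent.

\subsection{The construction}

Indices $\ell\in[2k]$ are read modulo $2k$. Let $E$ be the $2k\times2k$ matrix with
$E_{2i-1,j}=A_{ij}$ and $E_{2i,k+i}=1$ for $i,j\in[k]$, and with all other entries
$0$. Then $\per E=\per A$.

Group the rows of the square into the pairs $P_j=\{2j-1,2j\}$. We say that $P_j$
\emph{belongs to} $\ell$ if $E_{\ell j}\neq0$. Its \emph{$\ell$-marked} row is then
the upper one if $E_{\ell j}=1$, and the lower one if $E_{\ell j}=-1$. The pairs
belonging to $\ell$ lie in the upper half of the square for odd $\ell$, and in the
lower half for even $\ell$. Let $\rho_\ell$ be obtained from the natural order of the
rows by moving the $\ell$-marked rows, in their natural order, to the end if $\ell$
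is odd and to the beginning if $\ell$ is even.

Group the columns into adjacent pairs $V_\ell=\{a_\ell,b_\ell\}$ with
$b_\ell=a_\ell+1$, labelled from left to right as
\[
V_1,\ V_3,\ \dots,\ V_{2k-1},\ V_{2k},\ \dots,\ V_4,\ V_2 .
\]
Define two sets of rectangles for each $\ell$:
\begin{align*}
X_\ell&=\bigl\{\{i,j\}\times V_\ell:\ i<j,\ \rho_\ell(i,j)=-1\bigr\},\\
Y_\ell&=\bigl\{P_j\times\{c,a_{\ell+1}\}:\ P_j\text{ belongs to }\ell,\ c\in V_\ell\bigr\}.
\end{align*}
These $4k$ sets are pairwise disjoint. Let $\G$ be the cyclic list
$X_1,Y_1,X_2,Y_2,\dots,X_{2k},Y_{2k}$. For a set $S$ of entries of $\G$, let
$\sigma_S$ give the sign $-1$ to the rectangles in the members of $S$, and $+1$ to
all others. The rule of Theorem \ref{perm} is $\sigma=\sigma_\G$.

\begin{lem}\label{proper}
If $S\neq\G$, then $\sigma_S$ is Mahonian.
\end{lem}

\begin{proof}
The rule $\sigma_\emptyset$ is Mahonian by Theorem \ref{kas}. A nonempty $S\neq\G$ has
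a member $G$ whose predecessor is not in $S$. By induction it suffices to show that
$\sigma_S\sim\sigma_{S\setminus\{G\}}$.

Let $G=X_\ell$, so that $Y_{\ell-1}\notin S$. The two rules differ only on the block
$[4k]\times V_\ell$, where both are product rules. For $c\notin V_\ell$, only
$Y_{\ell-1}$ can contain exactly one of the rectangles $\{i,y\}\times\{a_\ell,c\}$ and
$\{i,y\}\times\{b_\ell,c\}$. As $a_\ell$ and $b_\ell$ are adjacent,
$\sigma_S(i,y;a_\ell,c)=\sigma_S(i,y;b_\ell,c)$. So every outside cell is harmless.

Let $G=Y_\ell$, so that $X_\ell\notin S$. Reverse the signs of the rectangles
$P_j\times\{c,a_{\ell+1}\}$ of $Y_\ell$ one at a time. Let $y\notin P_j$, $i\in P_j$
and $d\in\{c,a_{\ell+1}\}$. A rectangle $\{i,y\}\times\{d,a\}$ can have sign $-1$ only
if it is in $X_{\ell+1}$. The rows of $P_j$ are adjacent both in the natural order
and in $\rho_{\ell+1}$, because they lie in the half without $(\ell+1)$-marked rows.
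So the function \eqref{fn} does not depend on $i$, and $(y,a)$ is harmless.
\end{proof}

\subsection{Proofs of Theorem \ref{perm} and Corollary \ref{hard}}

\begin{proof}[Proof of Theorem \ref{perm}]
For a filling $M$ and $G\in\G$, let $w_G(M)$ be the product of a factor $p$ for each
SE chain and a factor $q$ for each NE chain whose rectangle is in $G$. Let
$\bar w_G(M)$ be obtained from it by interchanging $p$ and $q$. Let $w_0(M)$ be the
product, defined like $w_G(M)$, over the chains belonging to no $G$. By Lemma
\ref{proper},
\begin{equation}\label{ie}
F_\sigma-K_\M=\sum_{S\subseteq\G}(-1)^{|\G\setminus S|}F_{\sigma_S}
=\sum_{M\in\F(\M,\e,\s)}w_0(M)\prod_{G\in\G}\bigl(\bar w_G(M)-w_G(M)\bigr).
\end{equation}
A filling contributes only if it has a chain in every $G$. Consider such a filling.

For each $\ell$ there is a pair $P_{f(\ell)}$ belonging to $\ell$ with one $1$ in
$V_\ell$ and the other in column $a_{\ell+1}$. Indices of opposite parity use opposite
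halves of the square, and distinct indices of equal parity use disjoint sets of
columns. Since each row has at most one $1$, the map $f$ is injective. So it is a
permutation of $[2k]$, and we have accounted for all the $1$'s.

Thus $V_\ell$ contains exactly two $1$'s. One is in $P_{f(\ell-1)}$ and in column
$a_\ell$, and the other is in $P_{f(\ell)}$. They lie in opposite halves and must form
a chain in $X_\ell$. This happens exactly when the second lies in column $b_\ell$ and
in the $\ell$-marked row of $P_{f(\ell)}$. Hence $\e=\s=\one$, and $f$ determines the
filling. Conversely, each permutation $f$ with $\prod_\ell E_{\ell,f(\ell)}\neq0$ gives
such a filling $M_f$, which has exactly one chain in each $G$.

For odd $\ell$, the chain in $X_\ell$ is an NE chain and gives the factor $p-q$ in
\eqref{ie}. Since $b_\ell$ is to the left of $a_{\ell+1}$, the chain in $Y_\ell$ gives
the factor $E_{\ell,f(\ell)}(q-p)$. For even $\ell$ the two factors are $q-p$ and
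$E_{\ell,f(\ell)}(p-q)$. So $M_f$ contributes
\[
w_0(M_f)\,(p-q)^{4k}\prod_\ell E_{\ell,f(\ell)} .
\]

It remains to see that $w_0(M_f)$ depends only on $k$. The lower half of $M_f$ is the
same for all $A$ and $f$. So is the set of columns used by the upper half, and this
determines the types of the chains joining the two halves. A chain inside one upper
pair belongs to some $Y_\ell$ and is not counted in $w_0$. Finally, the column
intervals $[b_{2i-1},a_{2i}]$ spanned by the upper pairs are strictly nested. Hence any
two upper pairs are joined by two SE chains and two NE chains, whichever of them is
higher. Summing over $f$ proves the theorem.
\end{proof}

For example, $A=(1)$ gives a rule on the $4\times4$ square for which $\Neg$ has the
distribution $1,4,1,12,1,4,1$ over permutations, instead of $1,3,5,6,5,3,1$.

\begin{proof}[Proof of Corollary \ref{hard}]
For (i), take an identity matrix $A$ with $4k>N$.

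For (ii), we follow the guess-and-verify argument used by Chan and Pak \cite{CP}, who
credit it to R.~Williams. Suppose that the problem is in $\Sigma_d^{\rm p}$. By
Theorem \ref{perm}, so is the vanishing of the permanent of a $\{0,\pm1\}$-matrix. The
same then holds for integer matrices written in binary, by a standard reduction.
Namely, the permanent is the total weight of the cycle covers of a weighted digraph.
An arc of weight $w\neq0$ can be replaced with an arc of weight $w/|w|$ followed by an
acyclic network of size $O(1+\log|w|)$ having exactly $|w|$ paths, with a loop at each
new vertex.

Let $Z$ be an $r\times r$ matrix with entries $0,1$. In polynomial time we either find
that $\per Z=0$ or permute the columns so that all diagonal entries are $1$. Let $Z_j$
be the leading $j\times j$ submatrix, with $\per Z_0=1$. Then $1\le\per Z_j\le r!$.
Put $N_0=1$, guess positive integers $N_1,\dots,N_r\le r!$, and test whether
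\[
N_{j-1}\per Z_j-N_j\per Z_{j-1}=0\qquad(1\le j\le r).
\]
The left side is the permanent of the matrix obtained from $Z_j$ by multiplying the
last row by $N_{j-1}$ and then subtracting $N_j$ from the last diagonal entry. All the
tests succeed exactly when $N_j=\per Z_j$ for every $j$. Since the permanent of
$01$-matrices is $\#\mathrm P$-complete \cite{Val}, we obtain
$\mathrm P^{\#\mathrm P}\subseteq\Sigma_{d+1}^{\rm p}$. Toda's theorem
$\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ \cite{Toda} now gives the collapse.
\end{proof}

\end{document}
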